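\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem~1}
\newtheorem*{ThmB}{Theorem~2}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{nn}[lem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}

\begin{document}

\title{Dual bases, recollements and Hochschild cohomology}
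\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hermann's theorem that a recollement of module
categories induces a homomorphism of strict Gerstenhaber algebras in Hochschild
cohomology. It consists of evaluating one cochain formula on two dual bases of
the same free module. The only homological tool is the comparison theorem for
resolutions, and no $\Tor$-vanishing is required. We also obtain Hermann's
companion theorem on homological epimorphisms, by restricting cochains to the
graph of the epimorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a commutative ring $K$. The \emph{Hochschild cohomology} $\HH^\ast(B)$ of a
$K$-projective $K$-algebra $B$ has two descriptions. It is the Yoneda algebra
$\Ext^\ast_{B^\ev}(B,B)$, where $B^\ev=B\otimes_KB^\op$, and as such it can be
transported along exact functors. It is also the cohomology of the Hochschild
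cochain complex, from which it inherits a cup product $\smallsmile$, a bracket
and a squaring map,
\[
\{-,-\}\colon \HH^m(B)\times\HH^n(B)\longrightarrow\HH^{m+n-1}(B),\qquad
sq\colon\HH^{2n}(B)\longrightarrow\HH^{4n-1}(B);
\]
see \cite{Ge63,GS88}. These three operations make it a \emph{strict
Gerstenhaber algebra}. As the last two are defined by inserting one cochain into
another, it is not apparent that a map coming from an exact functor respects
them.
\medskip

The main theorem of Hermann's article \cite{He} says that this does happen for
recollements of module categories. We prove it in the following form.

\begin{ThmA}[$=$ Proposition \ref{prop:env} \& Theorem \ref{thm:main}]
Let $\mathcal R(A,B,C)$ be a $K$-linear recollement of module categories with
quotient functor $j\colon\Mod(B)\to\Mod(C)$, and suppose that $B$ is
$K$-projective. Put $j(B)^\vee=\Hom_{B^\op}(j(B),B)$ and
$j^\ev=j(B)\otimes_B(-)\otimes_Bj(B)^\vee$.
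\begin{enumerate}[\rm(1)]
\item The functor $j^\ev$ is the quotient functor of a $K$-linear recollement
\[
\mathcal R(\Ker(j^\ev),\Mod(B^\ev),\Mod(C^\ev)).
\]
There is a canonical bimodule isomorphism $j^\ev(B)\cong C$, and $C$ is
$K$-projective.
\item The map $j^\ev_\ast\colon\HH^\ast(B)\to\HH^\ast(C)$, given by applying
$j^\ev$ to extensions, is a homomorphism of strict Gerstenhaber algebras.
\end{enumerate}
\end{ThmA}

In \cite[Thm.\,1]{He}, part (2) carries the extra hypothesis
$\Tor^C_1(j(B)^\vee,j(B))=0$. The proof given there uses the classification of
recollements in \cite{PV14} and an extension of Schwede's loop bracket
\cite{Sch98} to exact monoidal categories.

Our argument runs as follows. The right $B$-module $P=j(B)$ is finitely
generated projective, and \emph{any} dual basis of $P$ yields a cochain formula
for $j^\ev_\ast$. Choose $P'$ such that $F=P\oplus P'$ is free, and write down
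the formula for $F$ twice. For a basis of $F$, it commutes with all operations on
the nose. For a union of dual bases of $P$ and $P'$, it splits into the formulas
for $P$ and $P'$. The two versions agree in cohomology, and the theorem follows.
\medskip

Let us relate this to earlier work. That the $\Tor$-hypothesis can be dropped is
not new in substance. Bendiffalah--Guin \cite{BG06} showed that Buchweitz's map
$\HH^\ast(B)\to\HH^\ast(eBe)$ from \cite{Bu03} is a homomorphism of Gerstenhaber
algebras for every idempotent $e$. The shortest route to Theorem~1 that we know
of in the literature is Keller's restriction argument \cite{Ke03}; see also
\cite[Sec.\,4.1]{LV05}, \cite[Sec.\,1]{BR} and, for a recent version over a
commutative ring, \cite[Sec.\,4]{Pa}. On that route one realises $B$ and $C$ as
corners of a third algebra, and passes to its Hochschild complex relative to the
two idempotents (equivalently, to a category with two objects). One then proves
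that restriction to $B$ is a quasi-isomorphism, inverts it, and restricts to $C$.
Finally, the resulting map has to be identified with $j^\ev_\ast$.

The proof below keeps only the last of these homological steps. It needs neither
a relative complex nor Morita invariance, and it inverts no quasi-isomorphism:
the one comparison map that computes $j^\ev_\ast$ also supplies the only homotopy
required. This economy is our contribution, whereas the ingredients are known.
For a basis, our formula \eqref{eq:transfer} is the classical cotrace map
\cite[Sec.\,1.5]{Lo}. For Morita equivalences, the formula and its independence
of the dual basis up to homotopy appear in work of Redondo--Rom\'an--Rossi
Bertone--Verdecchia \cite[Sec.\,2]{RRRV}. Lemma~\ref{lem:sum} is a form of
Keller's observation that restriction respects insertion.
\medskip

The second theorem of \cite{He} concerns homological epimorphisms in the sense
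of Geigle--Lenzing \cite{GL91}. It has an equally short proof.

\begin{ThmB}[$=$ Theorem \ref{thm:epi}]
Let $\pi\colon B\to A$ be a homological epimorphism of $K$-projective
$K$-algebras. The left derived functor of $A\otimes_B(-)\otimes_BA$ sends $B$ to
$A$, and the induced map $\pi_\ast\colon\HH^\ast(B)\to\HH^\ast(A)$ is a
homomorphism of strict Gerstenhaber algebras.
\end{ThmB}

This too can be extracted from \cite{Ke03}. It is also closely related to the
cohomology of an algebra homomorphism \cite{GS88}, on which an explicit bracket
is given in \cite[Sec.\,5.2]{Sh}. We avoid both by factoring $\pi$ through its
graph in $B\times A$, as one does for related vector fields in differential
geometry. A factorisation serves a similar purpose in the treatment of
quasi-isomorphisms by F\'elix--Menichi--Thomas \cite{FMT}.
\medskip

The text has three further sections. Section~\ref{sec:prereq} fixes notation,
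and Sections \ref{sec:recoll} and \ref{sec:epi}, which are independent of each
other, prove Theorems 1 and 2.

\section{Prerequisites on Hochschild cohomology}\label{sec:prereq}

\begin{nn}\label{nn:operations}
Algebras are associative and unital $K$-algebras, $K$ acts symmetrically on all
bimodules, and $\otimes=\otimes_K$. For an algebra $R$ and an $R$-bimodule $M$,
the Hochschild complex $\CC(R,M)$ has terms $\CC^n(R,M)=\Hom_K(R^{\otimes n},M)$
for $n\geqslant0$, vanishes in negative degrees, and has differential
\begin{align*}
\partial f(x_0,\dots,x_n)=x_0f(x_1,\dots,x_n)
&+\sum_{k=1}^n(-1)^kf(x_0,\dots,x_{k-1}x_k,\dots,x_n)\\
&+(-1)^{n+1}f(x_0,\dots,x_{n-1})x_n .
\end{align*}
We write $\CC(R)=\CC(R,R)$. For $f\in\CC^m(R)$, $g\in\CC^n(R)$ and
$1\leqslant k\leqslant m$, put
\begin{align*}
(f\smallsmile g)(x_1,\dots,x_{m+n})&=f(x_1,\dots,x_m)\,g(x_{m+1},\dots,x_{m+n}),\\
(f\bullet_kg)(x_1,\dots,x_{m+n-1})&=f(x_1,\dots,g(x_k,\dots,x_{k+n-1}),\dots,x_{m+n-1}),
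\end{align*}
and $f\bullet g=\sum_k(-1)^{(k-1)(n-1)}f\bullet_kg$. The operations
\[
f\smallsmile g,\qquad \{f,g\}=f\bullet g-(-1)^{(m-1)(n-1)}g\bullet f,\qquad
sq(f)=f\bullet f\quad(m\text{ even})
\]
take cocycles to cocycles and descend to $\HH^\ast(R)=H^\ast\CC(R)$; see
\cite{Ge63,GS88}. From now on, $\omega(f,g)$ stands for any one of the three,
the second argument being ignored in the case of $sq$. A \emph{homomorphism of
strict Gerstenhaber algebras} is a unital graded $K$-linear map that commutes
with each $\omega$.
\end{nn}

\begin{nn}\label{nn:related}
Two properties can be read off from the formulas for $\smallsmile$ and
$\bullet_k$. Both hold in all degrees, including zero.
\begin{enumerate}[\rm(1)]
\item Let $\phi\colon S\to R$ be an algebra homomorphism. Call $u\in\CC^n(R)$
\emph{$\phi$-related} to $f\in\CC^n(S)$ if $u\circ\phi^{\otimes n}=\phi\circ f$.
If $u$ and $v$ are $\phi$-related to $f$ and $g$ respectively, then
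$\omega(u,v)$ is $\phi$-related to $\omega(f,g)$.
\item For $f\in\CC^n(S)$ and $f'\in\CC^n(S')$, let
$f\times f'\in\CC^n(S\times S')$ be the cochain that applies $f$ to the first
components and $f'$ to the second. Then
$\partial(f\times f')=\partial f\times\partial f'$ and
$\omega(f\times f',g\times g')=\omega(f,g)\times\omega(f',g')$.
\end{enumerate}
\end{nn}

\begin{nn}\label{nn:bar}
Let $R$ be $K$-projective. The bar resolution $\BB R$, with terms
$R\otimes R^{\otimes n}\otimes R$, is then a projective resolution of $R$ over
$R^\ev$. Its differential is the alternating sum of the maps that multiply two
adjacent factors. We identify $\Hom_{R^\ev}(\BB R,M)$ with $\CC(R,M)$.

By the comparison theorem for resolutions \cite{CE56}, an $n$-extension $E$ of
$R$ by $R$ ($n\geqslant1$) receives a chain map $\BB R\to E$ lifting the
identity of $R$, unique up to homotopy. Its component in degree $n$ is a cocycle
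$f$, and $[E]\mapsto[f]$ is the isomorphism
$\Ext^n_{R^\ev}(R,R)\cong\HH^n(R)$. Every cocycle arises in this way, by taking
a pushout of $\BB R$. In degree zero, a bimodule endomorphism of $R$ corresponds
to its value at $1$.
\end{nn}

\section{Recollements of module categories}\label{sec:recoll}

\begin{nn}
A \emph{$K$-linear recollement} $\mathcal R(\mathsf A,\mathsf B,\mathsf C)$ of
abelian $K$-categories consists of $K$-linear functors
$i\colon\mathsf A\to\mathsf B$ and $j\colon\mathsf B\to\mathsf C$ that sit in
adjoint triples $(i_\lambda,i,i_\varrho)$ and $(j_\lambda,j,j_\varrho)$, such
that $i$, $j_\lambda$, $j_\varrho$ are fully faithful and the essential image of
$i$ is $\Ker(j)$. For the categories of left modules over algebras $A$, $B$,
$C$ we write $\mathcal R(A,B,C)$. Throughout this section, $B$ is
$K$-projective.
\end{nn}

\begin{nn}\label{nn:projective}
Let $P$ be a finitely generated projective right $B$-module, and put
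$Q=P^\vee=\Hom_{B^\op}(P,B)$ and $C=\End_{B^\op}(P)$. For $p\in P$ and $q\in Q$,
write $qp=q(p)\in B$, and write $pq\in C$ for the map $x\mapsto p\,q(x)$. These
products are associative with each other and with the actions of $B$ and $C$.
The map $p\otimes q\mapsto pq$ is a bimodule isomorphism $P\otimes_BQ\cong C$.
In particular, $C$ is a $K$-direct summand of $B^r\otimes_BB^r$ for some $r$, so
it is $K$-projective. The exact functor
\[
T_P=P\otimes_B(-)\otimes_BQ\colon\Mod(B^\ev)\longrightarrow\Mod(C^\ev)
\]
sends $B$ to $C$, and hence induces a unital graded $K$-linear map
\[
\HH^\ast(B)\longrightarrow\HH^\ast(C),\qquad\alpha\longmapsto\alpha^P .
\]
\end{nn}

\begin{prop}\label{prop:env}
Let $\mathcal R(A,B,C)$ be a $K$-linear recollement. Then $P=j(B)$ is a finitely
generated projective right $B$-module with endomorphism algebra $C$. Thus
$j^\ev=T_P$, we have $j^\ev(B)\cong C$, and $C$ is $K$-projective. Moreover,
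$j^\ev$ is the quotient functor of a $K$-linear recollement
$\mathcal R(\Ker(j^\ev),\Mod(B^\ev),\Mod(C^\ev))$ of module categories.
\end{prop}

\begin{proof}
Put $Q=j_\lambda(C)$, so that $j\cong\Hom_B(Q,-)$ by adjunction. Since $j$ has a
right adjoint, it preserves epimorphisms and direct sums. Hence $Q$ is finitely
generated projective, and $C\cong\End_B(Q)^\op$ because $j_\lambda$ is fully
faithful. Dualising, $P=\Hom_B(Q,B)$ is finitely generated projective with
$P^\vee\cong Q$ and $\End_{B^\op}(P)\cong C$. So Paragraph \ref{nn:projective}
applies.

As $j^\ev\cong(P\otimes Q)\otimes_{B^\ev}(-)\cong\Hom_{B^\ev}(Q\otimes P,-)$,
this functor has the right adjoint $\Hom_{C^\ev}(P\otimes Q,-)$ and the left
adjoint $Q\otimes_C(-)\otimes_CP$. The unit
$N\to(P\otimes_BQ)\otimes_CN\otimes_C(P\otimes_BQ)$ is invertible, so the left
adjoint is fully faithful. As in any adjoint triple, the right adjoint is then
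fully faithful too.

Let $J\subseteq B$ be the ideal spanned by the elements $qp$. For a bimodule $M$,
the counit $Q\otimes_Cj^\ev(M)\otimes_CP\to M$ has image $JMJ$, so $j^\ev(M)=0$
forces $JMJ=0$. The converse holds because $P=PJ$ and $Q=JQ$. Therefore
$\Ker(j^\ev)=\Mod(D)$, where $D$ is the quotient of $B^\ev$ by the image of
$J\otimes J$. Its inclusion into $\Mod(B^\ev)$ has the adjoints
$D\otimes_{B^\ev}(-)$ and $\Hom_{B^\ev}(D,-)$.
\end{proof}

\begin{rem}
For composable bimodules $X$, $Y$ that are finitely generated projective on the
right, the dual of their tensor product is the tensor product of $Y^\vee$ and
$X^\vee$. So $(-)^\ev$ respects composition of the associated functors.
Consequently, if $G$ and $H$ are $K$-linear equivalences with
$e(-)\circ G\cong H\circ j$, for an idempotent $e$ of an algebra $R$, then
$G^\ev$ and $H^\ev$ are equivalences with
$e(-)e\circ G^\ev\cong H^\ev\circ j^\ev$. This recovers the supplement in
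\cite[Sec.\,4]{He} that the new recollement is equivalent to the standard one
for $(R^\ev,e\otimes e^\op)$ whenever the old one is equivalent to that for
$(R,e)$.
\end{rem}

By the proposition, part (2) of Theorem 1 is the case $P=j(B)$ of the following.

\begin{thm}\label{thm:main}
For every finitely generated projective right $B$-module $P$, the map
$\HH^\ast(B)\to\HH^\ast(\End_{B^\op}(P))$, $\alpha\mapsto\alpha^P$, is a
homomorphism of strict Gerstenhaber algebras.
\end{thm}

We prepare the proof with three lemmas about a single formula.

\begin{nn}
Keep the notation of Paragraph \ref{nn:projective}. A \emph{dual basis} of $P$
is a finite family of pairs $(p_i,q_i)\in P\times Q$ with $\sum_ip_iq_i=1$. Such
families exist, since $P\otimes_BQ\cong C$. Having chosen one, we assign to
$f\in\CC^n(B)$ the cochain $f^P\in\CC^n(C)$ given by
\begin{equation}\label{eq:transfer}
f^P(c_1,\dots,c_n)=\sum_{i_0,\dots,i_n}
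p_{i_0}\,f(q_{i_0}c_1p_{i_1},\,\dots,\,q_{i_{n-1}}c_np_{i_n})\,q_{i_n}.
\end{equation}
For $n=0$ this reads $f^P=\sum_ip_ifq_i$.
\end{nn}

\begin{lem}\label{lem:any}
If $f$ is a cocycle with class $\alpha$, then $f^P$ is a cocycle with class
$\alpha^P$, whichever dual basis is used.
\end{lem}

\begin{proof}
For $n=0$, the functor $T_P$ turns multiplication by $f$ into the endomorphism
of $C$ that sends $1=\sum p_iq_i$ to $\sum p_ifq_i$. Let $n\geqslant1$. The
complex $T_P(\BB B)$ has terms $P\otimes B^{\otimes m}\otimes Q$. Define bimodule
maps $\tau\colon\BB C\to T_P(\BB B)$ by
\[
\tau(c_0\otimes\dots\otimes c_{m+1})=\sum_{i_0,\dots,i_m}
c_0p_{i_0}\otimes q_{i_0}c_1p_{i_1}\otimes\dots\otimes
q_{i_{m-1}}c_mp_{i_m}\otimes q_{i_m}c_{m+1}.
\]
Multiplying two adjacent factors on the right places $\sum_ip_iq_i=1$ between
some $c_k$ and $c_{k+1}$. Hence $\tau$ is a chain map lifting the identity of
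$C$. Take an $n$-extension $E$ and a chain map $\varphi\colon\BB B\to E$ that
lifts the identity and has component $f$ in degree $n$. Then
$T_P(\varphi)\circ\tau\colon\BB C\to T_P(E)$ lifts the identity and has
component $f^P$ in degree $n$. The claim follows from Paragraph \ref{nn:bar}.
\end{proof}

\begin{lem}\label{lem:free}
Let $F=B^r$, with the dual basis formed by the standard basis vectors and the
coordinate functions. Then $\omega(f^F,g^F)=\omega(f,g)^F$ for all cochains $f$
and $g$.
\end{lem}

\begin{proof}
Identify $\End_{B^\op}(F)$ with $B\otimes M_r(K)$, so that $p_sbq_t$ is $b$
tensored with the $(s,t)$-th matrix unit. Since $q_sp_t=\delta_{st}$, formula
\eqref{eq:transfer} becomes
\[
f^F(b_1\otimes m_1,\dots,b_n\otimes m_n)=f(b_1,\dots,b_n)\otimes m_1\cdots m_n,
\]
the empty product being $1$. As $M_r(K)$ is associative and unital, we get
$f^F\smallsmile g^F=(f\smallsmile g)^F$ and
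$f^F\bullet_kg^F=(f\bullet_kg)^F$.
\end{proof}

\begin{nn}
Now let $F=P\oplus P'$ be a sum of finitely generated projective right modules.
Put $R=\End_{B^\op}(F)$ and let $e\in R$ be the projection onto $P$, so that
$C=eRe$. Since $ec=c=ce$ for $c\in C$, the rule
\[
\rho(u)(c_1,\dots,c_n)=e\,u(c_1,\dots,c_n)\,e
\]
defines a chain map $\rho\colon\CC(R)\to\CC(C)$. We also write $\rho$ for the
map in cohomology. Dual bases of $P$ and $P'$ together form a dual basis of $F$,
once each functional is extended by zero.
\end{nn}

\begin{lem}\label{lem:sum}
For such a dual basis of $F$, and all cochains $f$ and $g$,
\[
\rho(f^F)=f^P\qquad\text{and}\qquad\rho\bigl(\omega(f^F,g^F)\bigr)=\omega(f^P,g^P).
\]
\end{lem}

\begin{proof}
Let $\iota\colon C\times\End_{B^\op}(P')\to R$ be the inclusion of the block
diagonal endomorphisms. If $x$ is block diagonal, then $q_sxp_t=0$ unless $s$
and $t$ belong to the same summand of $F$. On block diagonal arguments, the only
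terms of \eqref{eq:transfer} that survive are therefore those whose indices all
belong to $P$ or all belong to $P'$. In other words, $f^F$ is $\iota$-related to
$f^P\times f^{P'}$. By Paragraph \ref{nn:related}, $\omega(f^F,g^F)$ is then
$\iota$-related to $\omega(f^P,g^P)\times\omega(f^{P'},g^{P'})$. Both claims
follow by evaluating on $C\times0$ and taking the block belonging to $P$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Choose $P'$ such that $F=P\oplus P'$ is free of finite rank. By Lemma
\ref{lem:any}, the map $\alpha\mapsto\alpha^F$ may be computed with the dual
basis of Lemma \ref{lem:free} as well as with that of Lemma \ref{lem:sum}. For
homogeneous $\alpha,\beta\in\HH^\ast(B)$ we obtain
\[
\omega(\alpha^P,\beta^P)
\overset{\ref{lem:sum}}{=}\rho\bigl(\omega(\alpha^F,\beta^F)\bigr)
\overset{\ref{lem:free}}{=}\rho\bigl(\omega(\alpha,\beta)^F\bigr)
\overset{\ref{lem:sum}}{=}\omega(\alpha,\beta)^P.\qedhere
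\]
\end{proof}

\begin{exa}
For an idempotent $e\in B$, the module $P=eB$ has the dual basis $(e,e)$, and
$f^P(c_1,\dots,c_n)=ef(c_1,\dots,c_n)e$. This is the map
$\HH^\ast(B)\to\HH^\ast(eBe)$ of \cite{Bu03} and \cite{BG06}. Here $F=B$, and the
two dual bases in the proof are the decompositions $1=1\cdot1$ and
$1=e\cdot e+(1-e)\cdot(1-e)$.
\end{exa}

\section{Homological epimorphisms}\label{sec:epi}

\begin{nn}
Let $\pi\colon B\to A$ be a homomorphism of $K$-projective algebras. It is a
\emph{homological epimorphism} if the multiplication $A\otimes_BA\to A$ is
bijective and $\Tor_i^B(A,A)=0$ for all $i>0$; see \cite{GL91}. We assume this
from now on.
\end{nn}

\begin{thm}\label{thm:epi}
The left derived functor of
$A\otimes_B(-)\otimes_BA\colon\Mod(B^\ev)\to\Mod(A^\ev)$ sends $B$ to $A$, and
the induced map $\pi_\ast\colon\HH^\ast(B)\to\HH^\ast(A)$ is a homomorphism of
strict Gerstenhaber algebras.
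\end{thm}

We first describe $\pi_\ast$ on cochains, and then rephrase the description
inside the algebra $B\times A$.

\begin{lem}\label{lem:match}
The derived functor sends $B$ to $A$. For cocycles $f\in\CC^n(B)$ and
$g\in\CC^n(A)$, one has $\pi_\ast[f]=[g]$ if, and only if,
$\pi\circ f-g\circ\pi^{\otimes n}$ is a coboundary in $\CC(B,A)$.
\end{lem}

\begin{proof}
The augmented bar resolution of $B$ is contractible as a complex of right
modules, so $\BB B\otimes_BA$ resolves $A$. Its terms
$B\otimes B^{\otimes m}\otimes A$ are projective left $B$-modules. Hence
$X=A\otimes_B\BB B\otimes_BA$, which is the value of the derived functor at $B$,
has homology $\Tor^B_\ast(A,A)$. By hypothesis, $X$ is thus a resolution of $A$,
and its terms $A\otimes B^{\otimes m}\otimes A$ are projective over $A^\ev$. So
$\Hom_{A^\ev}(X,A)=\CC(B,A)$ computes $\HH^\ast(A)$. In this complex,
$\pi_\ast[f]$ is represented by $A\otimes_Bf\otimes_BA$, that is, by
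$\pi\circ f$. The class $[g]$ is represented by $g\circ\pi^{\otimes n}$, because
the maps $1\otimes\pi^{\otimes m}\otimes1$ form a chain map $X\to\BB A$ lifting
the identity.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\gamma\colon B\to B\times A$, $\gamma(b)=(b,\pi(b))$. For cocycles
$f\in\CC^n(B)$ and $g\in\CC^n(A)$, one has $\pi_\ast[f]=[g]$ if, and only if,
$f\times g$ is cohomologous to a cocycle that is $\gamma$-related to $f$.
\end{lem}

\begin{proof}
For $u\in\CC^m(B\times A)$ write $u\circ\gamma^{\otimes m}=(u_B,u_A)$. Then
$u\mapsto u_B$ and $u\mapsto u_A$ are chain maps to $\CC(B)$ and $\CC(B,A)$, and
$u$ is $\gamma$-related to $f$ precisely when $u_B=f$ and $u_A=\pi\circ f$. Note
that $(f\times g)_B=f$ and $(f\times g)_A=g\circ\pi^{\otimes n}$.

If $u$ is cohomologous to $f\times g$ and $\gamma$-related to $f$, then
$\pi\circ f-g\circ\pi^{\otimes n}=(u-f\times g)_A$ is a coboundary. Conversely,
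suppose that $\pi\circ f-g\circ\pi^{\otimes n}=\partial h$, and put
\[
\tilde h\bigl((b_1,a_1),\dots,(b_{n-1},a_{n-1})\bigr)=\bigl(0,h(b_1,\dots,b_{n-1})\bigr),
\]
with $h=\tilde h=0$ if $n=0$. Then $\tilde h_B=0$ and $\tilde h_A=h$, so
$f\times g+\partial\tilde h$ is $\gamma$-related to $f$. Now apply Lemma
\ref{lem:match}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:epi}$]
By Lemma \ref{lem:match}, the map $\pi_\ast$ is defined, $K$-linear and unital.
Let $\pi_\ast[f]=[g]$ and $\pi_\ast[f']=[g']$. Lemma \ref{lem:graph} provides
cocycles $u$ and $u'$ that are cohomologous to $f\times g$ and $f'\times g'$, and
$\gamma$-related to $f$ and $f'$. By Paragraphs \ref{nn:operations} and
\ref{nn:related}, the cocycle $\omega(u,u')$ is cohomologous to
$\omega(f,f')\times\omega(g,g')$ and $\gamma$-related to $\omega(f,f')$. The
other implication of Lemma \ref{lem:graph} now gives
$\pi_\ast[\omega(f,f')]=[\omega(g,g')]$.
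\end{proof}

\begin{thebibliography}{99}

\bibitem{BG06} B.~Bendiffalah and D.~Guin, \emph{Idempotent et cohomologie de
Hochschild}, C. R. Acad. Sci. Paris, Ser. I \textbf{342} (2006), 371--376.

\bibitem{BR} B.~Briggs and L.~Rubio y Degrassi, \emph{Stable invariance of the
restricted Lie algebra structure of Hochschild cohomology}, arXiv:2006.13871.

\bibitem{Bu03} R.-O.~Buchweitz, \emph{Morita contexts, idempotents, and
Hochschild cohomology -- with applications to invariant rings}, Contemp. Math.
\textbf{331} (2003), 25--53.

\bibitem{CE56} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton
University Press, 1956.

\bibitem{FMT} Y.~F\'elix, L.~Menichi and J.-C.~Thomas, \emph{Duality in
Gerstenhaber algebras}, arXiv:math/0211229.

\bibitem{GL91} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with
applications to representations and sheaves}, J. Algebra \textbf{144} (1991),
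273--343.

\bibitem{Ge63} M.~Gerstenhaber, \emph{The cohomology structure of an associative
ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem{GS88} M.~Gerstenhaber and S.~D.~Schack, \emph{Algebraic cohomology and
deformation theory}, in: Deformation theory of algebras and structures and
applications, Kluwer, 1988, 11--264.

\bibitem{He} R.~Hermann, \emph{Homological epimorphisms, recollements and
Hochschild cohomology -- with a conjecture by Snashall--Solberg in view},
arXiv:1411.0836.

\bibitem{Ke03} B.~Keller, \emph{Derived invariance of higher structures on the
Hochschild complex}, preprint, 2003.

\bibitem{Lo} J.-L.~Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss.
\textbf{301}, Springer, 1992.

\bibitem{LV05} W.~Lowen and M.~Van den Bergh, \emph{Hochschild cohomology of
abelian categories and ringed spaces}, Adv. Math. \textbf{198} (2005), 172--221.

\bibitem{Pa} S.~Pan, \emph{Hochschild operations and other invariants of stable
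equivalences of Morita type}, arXiv:2611.32253.

\bibitem{PV14} C.~Psaroudakis and J.~Vit\'oria, \emph{Recollements of module
categories}, Appl. Categ. Structures \textbf{22} (2014), 579--593.

\bibitem{RRRV} M.~J.~Redondo, L.~Rom\'an, F.~Rossi Bertone and M.~Verdecchia,
\emph{Morita invariance for infinitesimal deformations}, arXiv:2003.10366.

\bibitem{Sch98} S.~Schwede, \emph{An exact sequence interpretation of the Lie
bracket in Hochschild cohomology}, J. Reine Angew. Math. \textbf{498} (1998),
153--172.

\bibitem{Sh} X.~Shen, \emph{On relative Hochschild cohomology},
arXiv:2612.28032.

\end{thebibliography}

\end{document}
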